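\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:disks}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Rpi}{\mathrm{R}\pi}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\p}{\partial}
\newcommand{\sm}{\smallsetminus}
\newcommand{\tK}{\widetilde K}

\begin{document}

\title[On $2$--string links up to link-homotopy]{On $2$--string links up to link-homotopy:\\ a direct proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

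\begin{abstract}
Audoux, Meilhan and Wagner proved that $2$--string links are classified up to
link-homotopy by their $4$--dimensional Milnor invariants. We give a short proof
based on general position, finger moves and the Artin--Rees lemma. It uses
neither surface diagrams nor welded knot theory. Nor does it assume the theorem
of Bartels and Teichner that $2$--links are link-homotopically trivial, which we
recover along the way.
\end{abstract}

\maketitle

\section{Introduction}

Link-homotopy, introduced by J.~Milnor \cite{Milnor}, lets each component of a
link pass through itself but not through the others. In dimension three,
N.~Habegger and X.-S.~Lin showed that the link-homotopy class of a string link
is determined by its Milnor invariants \cite{HL}. In dimension four, disjoint
immersed spheres can be essentially linked \cite{FR}, while disjoint embedded
spheres cannot, by a theorem of A.~Bartels and P.~Teichner \cite{BT}. For
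embedded annuli with trivial boundary, known as \emph{$2$--string links},
B.~Audoux, J.-B.~Meilhan and E.~Wagner obtained the following analogue of the
Habegger--Lin theorem \cite[Thm.~4.8]{AMW}.

\begin{introA}
Two $2$--string links are link-homotopic if and only if they have the same Milnor
$\mu^{(4)}$--invariants with non-repeating indices.
\end{introA}

The proof in \cite{AMW} has three parts. The first is the Bartels--Teichner
theorem, which rests on spin bordism of nilpotent groups, surgery, the
$h$--cobordism theorem, and the fact that link concordance implies
link-homotopy. The second is a calculus of Roseman moves for immersed surfaces,
used to make a $2$--string link ribbon. The third is the classification of the
ribbon case by welded knot theory \cite{ABMW}. The later extensions to
concordances of slice links \cite{MY} and to punctured spheres \cite{AMY} also
rely on \cite{BT} and on diagrams. According to the recent preprint \cite{IIKM},
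all $2$--links are slice. This gives another route to the Bartels--Teichner
theorem, but again through concordance.

\medskip

The purpose of this note is to prove Theorem \ref{thm:main} without any of these
three parts. Its main step concerns \emph{disk links}, that is, disjoint embedded
disks in the $4$--ball bounded by the unlink.

\begin{introB}
Every disk link is link-homotopic, relative to its boundary, to the trivial one.
\end{introB}

Here is the idea. Let $K$ be the last disk, let $X$ be the complement of the
other $n-1$, and let $I$ be the augmentation ideal of $\Z[\pi_1X]$. Because $K$
is embedded, it has disjoint parallel copies. A local move on these copies
multiplies the class of $K$ in $\pi_2(X)$ by any element of $1+I^n$. Because the
other disks are embedded, $H_2(X)=0$. It follows that some element of $1+I^n$
kills the class of $K$ in the homology of a nilpotent cover of $X$. Finger moves
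turn this cover into a universal cover, and $K$ can then be pulled away.

The classification follows quickly. As in \cite{AMW}, we regard a $2$--string
link as a simpler surface with thin tubes attached, but we collapse the tubes to
paths. Once the disks have been made trivial only these paths remain, and they
are the longitudes.

\begin{remark}
Several ingredients are borrowed. The effect of finger moves on the fundamental
group is due to A.~Casson \cite{Casson}, and their use to reach the reduced group
is central in \cite{BT}. The closest precedent for our treatment of $\pi_2$ is
the work of R.~Schneiderman and P.~Teichner on two-component link maps \cite{ST}.
In particular, discarding the linking spheres of finger arcs, as we do in
Section \ref{sec:pull}, is a form of their Whitney homotopy. The lifting of a
chain contraction in Lemma \ref{lem:torsion} is a standard device, see
\cite[\S2]{COT}, and the Artin--Rees property was applied to topology by
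K.~Brown and E.~Dror \cite{BD}. Lemma \ref{lem:exchange} exploits the symmetry of
the $4$--dimensional Borromean rings, which also appear in connection with
barbell diffeomorphisms \cite{BG}. What we believe to be new is
Proposition \ref{prop:multiply} and its combination with Lemma \ref{lem:torsion}.
\end{remark}

Section \ref{sec:prelim} recalls the definitions and the standard facts on generic
homotopies. Theorem \ref{thm:disks} is proved in Section \ref{sec:disks}.
Section \ref{sec:class} deduces the classification, and also the result of
\cite{AMW} that every class contains a ribbon $2$--string link. The short,
classical proof of the Artin--Rees property is recalled in Appendix \ref{app:AR}.

\section{Preliminaries}\label{sec:prelim}

Embeddings and immersions are smooth, surfaces are oriented, and corners are
rounded without mention.

\subsection{$2$--string links and disk links}

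Write $B^4=B^3\times[0,1]$. Let $D_1,\dots,D_n$ be disjoint round disks in the
interior of $B^3$, and put $C_i=\p D_i$.

\begin{defi}
A \emph{$2$--string link} is a union $T=T_1\cup\dots\cup T_n$ of disjoint properly
embedded annuli in $B^4$, where $T_i$ has the same oriented boundary as
$C_i\times[0,1]$. A \emph{disk link} is a union $L=L_1\cup\dots\cup L_n$ of
disjoint properly embedded disks in $B^4$ with $\p L_i=C_i\times\{0\}$. The
\emph{trivial} disk link $U$ is obtained by pushing the interiors of the disks
$D_i\times\{0\}$ slightly into $B^4$.
\end{defi}

A \emph{link map} is a continuous map of $n$ annuli or $n$ disks to $B^4$, with
the above boundary values, whose components have disjoint images. A
\emph{link-homotopy} is a homotopy through link maps, fixed on the boundary.
Disjointness is an open condition, so a link-homotopy between proper immersions
can always be made smooth and proper. A link map is \emph{generic} if it is a
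proper immersion whose only multiple points are transverse double points. We
write $F^{(i)}$ for the link map $F$ with its $i$th component deleted.

The complement of the $2n$ disks $D_i\times\{0,1\}$ in $\p B^4$ is simply
connected. We take the basepoint there, and always join boundary points to the
basepoint through this region. For a generic link map $F$, put
$\pi(F)=\pi_1(B^4\sm F)$. Let $m_i\in\pi(F)$ be the class of a small positive loop
around $C_i\times\{0\}$. A \emph{meridian} of $F_i$ is any conjugate of $m_i$. The
meridians generate $\pi(F)$.

\begin{defi}
The \emph{reduced group} $\Rpi(F)$ is the quotient of $\pi(F)$ by the relations
$[x,y]=1$, where $x$ and $y$ are meridians of the same component.
\end{defi}

This group is finitely generated, and it is nilpotent because it is a product of
$n$ abelian normal subgroups \cite{Milnor}. Hence it is finitely presented. The
group $\pi(U)$ is free on $m_1,\dots,m_n$, and $\Rpi(U)$ is the \emph{reduced
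free group} on these generators.

\subsection{Finger moves and cusp moves}

We use the following standard description of generic homotopies, see
\cite[Ch.~1]{FQ} and \cite{Casson,Kirby}. Two link-homotopic generic link maps are
related by a finite sequence of ambient isotopies fixing $\p B^4$ and of
\emph{elementary moves}. An elementary move takes place in an interior $4$--ball
$B$ which meets only one component, and it is one of the following moves or its
inverse.
\begin{itemize}
\item A \emph{finger move}. Here $B$ is a neighborhood of an arc joining the
component to itself. It meets the surface in two trivial disks, with meridians $x$
and $y$, and one disk is pushed through the other. The fundamental group of the
complement in $\p B$ is free on $x,y$. That of the complement in $B$ is the same
before the move, and is $\langle x,y\mid[x,y]\rangle$ after it.
\item A \emph{cusp move}. Here $B$ meets the surface in one trivial disk, which
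acquires a double point. The complements in $\p B$ and in $B$ have infinite cyclic
fundamental group, generated by a meridian, both before and after the move.
\end{itemize}

\begin{lemma}\label{lem:move}
Let $F$ and $F'$ differ by an elementary move in a ball $B$. Every path in
$B^4\sm F$ with ends outside $B$ is homotopic there, relative to its ends, to a
path missing $B$. There is an isomorphism $\Rpi(F)\cong\Rpi(F')$ which is the
identity on loops missing $B$.
\end{lemma}

\begin{proof}
In each case $\p B\sm F$ is connected and $\pi_1(\p B\sm F)\to\pi_1(B\sm F)$ is
onto, which gives the first claim. By van Kampen's theorem, each of $\pi(F)$ and
$\pi(F')$ is either $\pi_1\big(B^4\sm(F\cup B)\big)$ or its quotient by $[x,y]$.
This relation holds in the reduced groups.
\end{proof}

\begin{lemma}\label{lem:fingers}
For every generic link map $F$, there are finitely many disjoint arcs, each
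joining a component to itself, such that the finger moves along them replace
$\pi(F)$ by its quotient $\Rpi(F)$.
\end{lemma}

\begin{proof}
Since $\pi(F)$ is finitely generated and $\Rpi(F)$ is finitely presented, finitely
many relations $[x,y]=1$ suffice to define the quotient. The meridians $x$ and $y$
are given by two paths from the basepoint to the same component. Perturb their
union to an embedded interior arc. The finger move along it adds the relation
$[x,y]=1$.
\end{proof}

By general position, these arcs can be chosen to miss any other curves and
surfaces under consideration.

\section{Any disk link is link-homotopically trivial}\label{sec:disks}

Throughout this section $L=L'\cup K$ is a disk link with last component $K=L_n$.
We put $X=B^4\sm L'$ and $\pi=\pi_1(X)$, and we denote by $I$ the augmentation
ideal of $\Z\pi$. If $\tK$ is any map of a disk to $X$ with boundary
$C_n\times\{0\}$, we write $[\tK]\in\pi_2(X)$ for the class of the sphere
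$\tK\cup(D_n\times\{0\})$. This class determines $\tK$ up to homotopy in $X$
relative to the boundary.

\subsection{An exchange move}

The following move changes $[K]$ by a homotopy of another component, which is
then returned to its place by an ambient isotopy.

\begin{lemma}\label{lem:exchange}
Let $i<n$, and let $\Sigma$ be an embedded sphere in the interior of $B^4\sm L$
which is null-homotopic in $B^4\sm L^{(i)}$. Let $\sigma\in\pi_2(X)$ be its class,
for some path to the basepoint, and let $x\in\pi$ be a meridian of $L_i$. Then $L$
is link-homotopic to a disk link $L'\cup\tK$ with
\[ [\tK]=[K]+(x-1)\sigma. \]
Moreover, $\tK$ can be chosen to miss any given closed surface $Z$ disjoint from
$L\cup\Sigma$.
\end{lemma}

\begin{proof}
Put $J=L_i$. Identify a tubular neighborhood of $\Sigma$, disjoint from $L\cup Z$,
with $S^2\times\R^2$, and let $P=S^2\times[-2,2]^2$. Choose round disks
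$E,E'\subset S^2$ whose interiors cover $S^2$, so that $\p E\cap\p E'=\emptyset$.
For $s,t\in\{-1,1\}$, consider the $3$--balls
\[ Q_s=E\times[s,2]\times\{0\},\qquad Q'_t=E'\times\{0\}\times[t,2]. \]
Join $K$ to the face $E\times\{(2,0)\}$ by a thin $3$--dimensional $1$--handle $H$,
and join $J$ to the face $E'\times\{(0,2)\}$ by another one, $H'$. The handles are
disjoint, and they miss $L\cup Z\cup P$ except at their ends. Their cores may
follow any prescribed homotopy classes of paths. We choose the core of $H$ so that
$\Sigma$, reached through $K$ and $H$, represents $\sigma$. We choose the core of
$H'$ so that the meridian of $J$ reached through $K$, $H$, $P$ and $H'$ is $x$.

Let $K_s$ be the result of pushing $K$ across the $3$--ball $H\cup Q_s$, and let
$J_t$ be the result of pushing $J$ across $H'\cup Q'_t$. A handle can be given a
half twist in the $3$--dimensional normal bundle of its core. We are therefore
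free to prescribe the orientations which $\p Q_s$ and $\p Q'_t$ inherit from $K$
and $J$.

Let $L(s,t)$ be obtained from $L$ by replacing $K$ and $J$ with $K_s$ and $J_t$.
Unless $s=t=-1$, the balls $Q_s$ and $Q'_t$ are disjoint, so $L(s,t)$ is isotopic
to $L$. The spheres $\p Q_{-1}$ and $\p Q'_{-1}$ could only meet over the origin
of $\R^2$, where they consist of $\p E$ and $\p E'$. Thus $L(-1,-1)$ is a disk
link too.

\smallskip
\emph{Step 1: a computation in $P$.}
The disks $K_{-1}$ and $K_1$ differ by the sphere
$A=\p\big(E\times[-1,1]\times\{0\}\big)$. Let $e$ be the closure of $S^2\sm E$, and
let $q\in e$. Since $e$ lies in the interior of $E'$, the solid tube
$e\times[-1,1]\times\{0\}$ misses $J_{-1}$. So, in $P\sm J_{-1}$, the sphere $A$ is
the difference of the spheres $S^2\times\{(-1,0)\}$ and $S^2\times\{(1,0)\}$,
connected along the segment $\{q\}\times[-1,1]\times\{0\}$.

These two spheres are homotopic in $P\sm J_{-1}$ through $S^2\times c$, where $c$
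is an arc in $(-2,2)^2$ from $(-1,0)$ to $(1,0)$ passing below $(0,-1)$. The
segment and $\{q\}\times c$ form a loop $\xi$. It bounds a disk in
$\{q\}\times\R^2$ which meets $J_{-1}$ transversely in the single point
$(q,0,-1)$. With a suitable choice of the two orientations, $\xi$ is therefore a
meridian of $J_{-1}$ and
\begin{equation}\label{eq:A}
[A]=(\xi-1)\,\big[S^2\times\{(1,0)\}\big]\quad\text{in }\pi_2(P\sm J_{-1}).
\end{equation}
Symmetrically, $J_{-1}$ and $J_1$ differ by a sphere whose class in
$\pi_2(P\sm K_{-1})$ is the difference of two translates of
$\big[S^2\times\{(0,1)\}\big]$.

\smallskip
\emph{Step 2: the link-homotopy.}
By hypothesis, $S^2\times\{(0,1)\}$ is null-homotopic in the complement of
$L^{(i)}$. The ambient isotopy pushing $K$ across $H\cup Q_{-1}$ fixes this sphere,
which is thus null-homotopic in the complement of $L(-1,1)^{(i)}$ as well. By the
last sentence of Step~1, $J_1$ and $J_{-1}$ are homotopic in that complement,
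relative to their boundary. Hence $L(-1,-1)$ is link-homotopic to $L(-1,1)$, and
so to $L$.

\smallskip
\emph{Step 3: the new class.}
Bring $J_{-1}$ back to $J$ by an ambient isotopy supported near
$H'\cup Q'_{-1}$. It takes $L(-1,-1)$ to a disk link $L'\cup\tK$, and it fixes $Z$,
$K_1$ and $S^2\times\{(1,0)\}$. It takes $\xi$ to a meridian of $J$ inside a regular
neighborhood $N$ of $P\cup H'$. Since $N$ is simply connected and meets $L'$ in one
trivial disk, $\pi_1(N\sm L')$ is infinite cyclic, so this meridian is $x$. Now
\eqref{eq:A} gives $[\tK]-[K_1]=(x-1)\sigma$. Finally $[K_1]=[K]$, because
$H\cup Q_1$ misses $L'$.
\end{proof}

We apply the move to spheres made from parallel copies of $K$ itself.

\begin{prop}\label{prop:multiply}
For every $u\in I^n$, the disk link $L$ is link-homotopic to a disk link
$L'\cup\tK$ with $[\tK]=(1+u)[K]$.
\end{prop}

\begin{proof}
For $i<n$, let $I_i$ be the additive span of the elements $(x-1)g$, where $x$ is a
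meridian of $L_i$ and $g\in\pi$. This is a two-sided ideal, since conjugates of
meridians are meridians. Also $I=I_1+\dots+I_{n-1}$, since meridians generate
$\pi$. A product of $n$ of these ideals has a repeated factor, so
$I^n\subset I_1^2+\dots+I_{n-1}^2$. We can thus write
\[ u=\sum_{k=1}^r\varepsilon_k(x_k-1)(y_k-1)g_k, \]
where $\varepsilon_k=\pm1$, $g_k\in\pi$, and $x_k,y_k$ are meridians of the same
component of $L'$.

The normal direction to $D_n$ in $B^3$ gives the zero framing of $\p K$, so it
extends to a nonvanishing normal field on $K$. Take $r$ parallel copies of
$K\cup(D_n\times\{0\})$ in this direction and push them into the interior of $B^4$.
We get disjoint embedded spheres $S_1,\dots,S_r$ in $B^4\sm L$, each freely
homotopic in $X$ to $K\cup(D_n\times\{0\})$.

We add the $r$ terms of $u[K]$ one at a time. Suppose that the first $k-1$ have
been added, giving a disk link $L'\cup\tK$ whose complement $Y$ contains
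$S_k,\dots,S_r$. Let $L_i$ be the component with meridians $x_k,y_k$. By general
position, $S_k$ can be joined to the basepoint within $Y$ so as to represent
$g_k[K]$ in $\pi_2(X)$, and $y_k$ lifts to a meridian $y\in\pi_1(Y)$ of $L_i$. Tube
together two oppositely oriented parallel copies of $S_k$ along $y$, avoiding
$Z=S_{k+1}\cup\dots\cup S_r$. This gives an embedded sphere $\Sigma\subset Y$ of
class $\varepsilon_k(y-1)[S_k]\in\pi_2(Y)$. When $L_i$ is deleted from the link,
$y$ becomes trivial and $\Sigma$ becomes null-homotopic. So
Lemma \ref{lem:exchange} applies with $x=x_k$. It adds the $k$th term, leaves $L'$
as it was, and keeps the last disk away from $Z$.
\end{proof}

\subsection{Pulling away the last component}\label{sec:pull}

Put $G=\Rpi(L')$ and $\Lambda=\Z G$. Then $H_*(X;\Lambda)$ is the homology of the
regular cover of $X$ with group $G$, and $\Z\pi$ acts on it through $\Lambda$.

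\begin{lemma}\label{lem:torsion}
For every $z\in H_2(X;\Lambda)$, there is $a\in I$ with $z=az$.
\end{lemma}

\begin{proof}
The $4$--ball is obtained from the exterior of $L'$ by attaching $n-1$ handles of
index $2$. Hence $H_2(X;\Z)=0$ and $H_1(X;\Z)$ is free. Replace $X$ by a homotopy
equivalent finite complex, and let $\mathcal C_*$ be its cellular chain complex
with coefficients in $\Lambda$. In the integral complex
$\mathcal C_*/I\mathcal C_*$, the $1$--boundaries form a direct summand and all
$2$--cycles bound. So there are maps $h_1,h_2$, raising degree by one, with
$\p h_2+h_1\p=1$ in degree $2$.

Lift them to $\Lambda$--linear maps $h_j\colon\mathcal C_j\to\mathcal C_{j+1}$.
Then $\theta=1-\p h_2-h_1\p$ sends $\mathcal C_2$ into $I\mathcal C_2$, so
$\theta^k$ sends it into $I^k\mathcal C_2$. Moreover $\theta$ sends each cycle to a
homologous cycle. Seen in the finitely generated module
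$M=\mathcal C_2/\p\mathcal C_3$, the class $z$ therefore lies in $I^kM$ for all $k$.
As $G$ is finitely generated and nilpotent, the Artin--Rees property
(Proposition \ref{prop:AR}) gives $I^kM\cap\Lambda z\subset Iz$ for some $k$. Thus
$z\in Iz$.
\end{proof}

\begin{theo}\label{thm:disks}
Every disk link is link-homotopic, relative to its boundary, to the trivial one.
\end{theo}

\begin{proof}
We use induction on $n$, the case $n=0$ being empty. Let $z\in H_2(X;\Lambda)$ be
the Hurewicz image of $[K]$. By Lemma \ref{lem:torsion} we have $z=az$ with
$a\in I$, whence $(1-a^n)z=0$. By Proposition \ref{prop:multiply}, applied with
$u=-a^n$, we may assume that $z=0$.

Choose arcs for $L'$ as in Lemma \ref{lem:fingers}, disjoint from $K$. Let $X_0$ be
the complement of a thin regular neighborhood of the union of $L'$ and these arcs.
Then $K\subset X_0$, and $\pi_1(X_0)=\pi$ by general position. In the exact sequence
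\[ H_3(X,X_0;\Lambda)\longrightarrow H_2(X_0;\Lambda)\longrightarrow H_2(X;\Lambda), \]
the first module is generated, by excision, by $3$--balls normal to the arcs. So
the class of $K$ in $H_2(X_0;\Lambda)$ is a $\Lambda$--linear combination of the
spheres bounding these balls. Lift the coefficients to $\Z\pi$, and subtract this
combination from $K$ in $\pi_2(X_0)$. The spheres are null-homotopic in $X$, so this
changes $K$ by a homotopy in $X$, which is a link-homotopy of $L$. Now $K$ is a
possibly singular disk in $X_0$ whose class in $H_2(X_0;\Lambda)$ is zero.

Perform the finger moves on $L'$ inside the chosen neighborhood, and let
$X^+\supset X_0$ be the complement of the result. The inclusion induces the
quotient map $\pi\to G=\pi_1(X^+)$. Hence $H_2(X^+;\Lambda)=\pi_2(X^+)$ by the
Hurewicz theorem, and the class of $K$ vanishes in this group. We can therefore
homotope $K$ to $D_n\times\{0\}$ in $X^+$, and then undo the finger moves.

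Thus $L$ is link-homotopic to $L'\cup(D_n\times\{0\})$. By induction there is a
link-homotopy from $L'$ to $U^{(n)}$. We may take it proper, and it then misses
$D_n\times\{0\}$.
\end{proof}

\begin{remark}
Every link of $2$--spheres in $S^4$ is isotopic to a disk link in $B^4$ capped off
by trivial disks in the complementary ball. So Theorem \ref{thm:disks} contains
\cite[Thm.~1]{BT}.
\end{remark}

\section{Link-homotopy classification of $2$--string links}\label{sec:class}

\subsection{Longitudes and Milnor invariants}

Let $\RF^{(i)}=\Rpi(U^{(i)})$ be the reduced free group on the $m_j$ with $j\ne i$.
For any disk link $L$, Theorem \ref{thm:disks} and Lemma \ref{lem:move} give an
isomorphism $\Rpi(L^{(i)})\cong\RF^{(i)}$ which preserves each $m_j$. It is unique,
since the $m_j$ generate, and we use it as an identification.

Let $T$ be a $2$--string link. Pushing the disks $T_i\cup(D_i\times\{1\})$ slightly
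off the top face gives a disk link $\widehat T$. By van Kampen's theorem this
capping does not change the fundamental group of the complement, so
$\Rpi(T^{(i)})=\Rpi(\widehat T^{(i)})=\RF^{(i)}$.

Fix points $p_i\in C_i$. An \emph{$i$th longitude} of $T$ is the image $\ell_i$ of a
path in the $i$th annulus running from $(p_i,0)$ to $(p_i,1)$. It defines an element
\[ \lambda_i(T)\in\Rpi(T^{(i)})=\RF^{(i)}. \]
This element does not depend on $\ell_i$, because $C_i\times\{0\}$ bounds a disk in
the complement of $T^{(i)}$.

The \emph{reduced Magnus expansion} $m_j\mapsto1+X_j$ maps $\RF^{(i)}$ to the ring
of integral polynomials in non-commuting variables $X_j$, $j\ne i$, modulo the
monomials with a repeated variable. For distinct indices $i_1,\dots,i_k,i$, the
\emph{Milnor invariant} $\mu^{(4)}_{i_1\cdots i_ki}(T)$ is the coefficient of
$X_{i_1}\cdots X_{i_k}$ in the expansion of $\lambda_i(T)$, see \cite[\S4.1]{AMW}.
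It is a classical algebraic fact that this expansion is injective, see
\cite{Milnor} and \cite[Thm.~7.11]{Yura}. So these integers carry exactly the same
information as $\lambda(T)=\big(\lambda_1(T),\dots,\lambda_n(T)\big)$.

\begin{prop}\label{prop:inv}
If $T$ and $T'$ are link-homotopic, then $\lambda(T)=\lambda(T')$.
\end{prop}

\begin{proof}
Follow the group $\Rpi(T^{(i)})$, its elements $m_j$ and the class of $\ell_i$ along
a sequence of isotopies and elementary moves from $T$ to $T'$. An isotopy preserves
these data. A move on the $i$th component changes $\ell_i$ by a homotopy in the
complement of $T^{(i)}$. A move on another component takes place in a ball missing
$\ell_i$ and the $m_j$, so Lemma \ref{lem:move} applies.
\end{proof}

\subsection{Tethered disk links}

\begin{defi}
A system of \emph{tethers} for a link map of disks $L$ is a family $a$ of paths
$a_i$ from $(p_i,0)$ to $(p_i,1)$ such that the $n$ sets
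$L_i\cup a_i\cup(D_i\times\{1\})$ are pairwise disjoint. A \emph{deformation} of
$(L,a)$ is a homotopy through such pairs. If $L$ is a disk link, $\lambda(L,a)$
denotes the family of the classes of the $a_i$ in $\Rpi(L^{(i)})=\RF^{(i)}$.
\end{defi}

Let $\Theta$ consist of two disks joined by a segment attached at boundary points.
As $\Theta$ is contractible, we can fix a map $S^1\times[0,1]\to\Theta$ which
identifies the two boundary circles with the boundaries of the two disks. Compose
it with the maps $\Theta\to B^4$ given by $L_i$, $a_i$ and $D_i\times\{1\}$. This
defines a link map of annuli $T(L,a)$, and a deformation of $(L,a)$ induces a
link-homotopy of $T(L,a)$.

\begin{lemma}\label{lem:tether}
A $2$--string link $T$ with longitudes $\ell=(\ell_1,\dots,\ell_n)$ is
link-homotopic to $T(\widehat T,\ell)$.
\end{lemma}

\begin{proof}
Before $\widehat T$ is pushed off the top face, the $i$th components of both link
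maps take values in the disk $T_i\cup(D_i\times\{1\})$. They are therefore homotopic
within this disk, relative to the boundary. These $n$ disks are disjoint.
\end{proof}

\begin{lemma}\label{lem:paths}
Two tethered disk links with the same invariant $\lambda$ are related by a
deformation.
\end{lemma}

\begin{proof}
By general position, a homotopy of one path can be made to miss the other paths,
and to meet $\p B^4$ only at the endpoints. So any homotopy of $a_i$ in the
complement of $L^{(i)}$, relative to its ends, can be realized by a deformation.

We first deform an arbitrary tethered disk link $(L,a)$ so that $L=U$. By
Theorem \ref{thm:disks}, there is a sequence of ambient isotopies and elementary
moves from $L$ to $U$. We let the isotopies carry the tethers along. Before a move
on the $j$th component, we use Lemma \ref{lem:move} to homotope each $a_i$ with
$i\ne j$ out of the ball of the move. The move is then a deformation. By the same
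lemma, the final pair has the same invariant $\lambda$ as $(L,a)$.

It remains to compare pairs $(U,a)$ and $(U,b)$ with $\lambda(U,a)=\lambda(U,b)$. We
may assume that $a_j\cap b_k=\emptyset$ for $j\ne k$. Apply Lemma \ref{lem:fingers}
to $U^{(i)}$, with arcs missing $U_i$ and all the paths. After the finger moves, the
complement of the components other than the $i$th has fundamental group
$\RF^{(i)}$, so $a_i$ is homotopic to $b_i$ in it. Perform this homotopy and undo the
finger moves. Doing so for $i=1,\dots,n$ deforms $(U,a)$ to $(U,b)$.
\end{proof}

\subsection{Classification}

\begin{theo}\label{thm:main}
Two $2$--string links are link-homotopic if and only if they have the same Milnor
$\mu^{(4)}$--invariants with non-repeating indices.
\end{theo}

\begin{proof}
The invariants of $T$ and $T'$ agree if and only if $\lambda(T)=\lambda(T')$. This
condition is necessary by Proposition \ref{prop:inv}. Since
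$\lambda(T)=\lambda(\widehat T,\ell)$, it is sufficient by Lemmas \ref{lem:tether}
and \ref{lem:paths}.
\end{proof}

Recall that $T$ is \emph{ribbon} if the spheres $T_i\cup(D_i\times\{0,1\})$ bound
immersed $3$--balls whose singularities are disjoint disks of transverse double
points, each interior to one sheet and properly embedded in the other. We also
recover \cite[Thm.~3.5]{AMW}, together with the range of the invariants.

\begin{cor}
The map $\lambda$ is a bijection from the set of link-homotopy classes of
$2$--string links to $\RF^{(1)}\times\dots\times\RF^{(n)}$, and every class contains
a ribbon $2$--string link.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, it suffices to realize any $(w_1,\dots,w_n)$ by a ribbon
$2$--string link. Take $U_i$ in the boundary of the $3$--ball
$W_i=D_i\times[0,\varepsilon]$. Choose disjoint embedded arcs $\gamma_i$ from
$D_i\times\{\varepsilon\}$ to $D_i\times\{1\}$, with interiors missing $U$ and
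transverse to the $W_j$, such that $\gamma_i$, extended along $U_i$ and
$D_i\times\{1\}$, represents $w_i$. Thicken $\gamma_i$ to a $3$--dimensional
$1$--handle from $D_i\times\{\varepsilon\}$ to $D_i\times\{1\}$, thin away from its
ends and compatible with the orientations. The balls $W_i$ and these handles form
immersed $3$--balls with ribbon singularities, so they define a ribbon $2$--string
link $T$. The disk link $\widehat T^{(i)}$ retracts to $U^{(i)}$ along the arcs
$\gamma_j$, $j\ne i$, without meeting the $i$th longitude, which follows $\gamma_i$.
Hence $\lambda_i(T)=w_i$.
\end{proof}

\appendix

\section{The Artin--Rees property}\label{app:AR}

The next result is classical, see \cite{NG,BD}. We recall the usual proof. It uses
only P.~Hall's version of the Hilbert basis theorem: the integral group ring of a
finitely generated nilpotent group is Noetherian \cite{Hall}.

\begin{prop}\label{prop:AR}
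Let $G$ be a finitely generated nilpotent group, $I\subset\Z G$ the augmentation
ideal, $M$ a finitely generated left $\Z G$--module and $M'$ a submodule. Then
$I^kM\cap M'\subset IM'$ for some $k$.
\end{prop}

\begin{proof}
Divide $M$ by a submodule which is maximal among those meeting $M'$ exactly in
$IM'$. We are reduced to the case where $IM'=0$ and $M'$ meets every nonzero
submodule of $M$ nontrivially, and we must show that a power of $I$ kills $M$.

We use induction on the length of a central series of $G$ with cyclic factors. If
$G$ is trivial, then $I=0$. Otherwise, let $g$ generate the first term, and let
$c=g-1$, which is central in $\Z G$. The kernel of $c$ on $M$ contains $M'$ and is a
finitely generated module over $G/\langle g\rangle$, so some $I^k$ kills it by
induction. Choose $p$ with $\ker c^p=\ker c^{p+1}$. The submodule $c^pM$ meets
$\ker c$, and hence $M'$, trivially, so $c^pM=0$. Each quotient
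$\ker c^{j+1}/\ker c^j$ embeds in $\ker c$ by means of $c^j$. Therefore $I^{kp}M=0$.
\end{proof}

\end{document}
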